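\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
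\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tn}{\operatorname{tn}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the algebraic bridge number of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic bridge number $b_a(K)$ is the smallest bridge number of a knot S--equivalent to $K$. It is at least $m(K)+1$, where $m(K)$ is the Nakanishi index. Fujii showed that every Alexander polynomial occurs for a 3--bridge knot. We determine, for every $b\geq 3$, which Blanchfield forms occur for knots with at most $b$ bridges: the only condition is that the module can be generated by $b-1$ elements. Hence $b_a(K)=m(K)+1$ whenever $m(K)\geq 2$, and every knot with cyclic Alexander module is S--equivalent to a knot with at most three bridges.
\end{abstract}

\maketitle

%===========================================
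\section{Introduction}

The \emph{bridge number} $b(K)$ of a knot $K\subset S^3$ is the smallest $b$ such that some 2--sphere splits $(S^3,K)$ into two trivial $b$--string tangles. Its standard algebraic lower bound comes from the \emph{Nakanishi index} $m(K)$, the minimal number of generators of the Alexander module \cite{Na81}. If we write $\rk(K)$ for the rank of the knot group, $\mr(K)$ for the minimal number of meridians generating it, and $\tn(K)$ for the tunnel number, then it is well known that
\begin{equation}\label{eq:chain}
m(K)+1\leq \rk(K)\leq \mr(K)\leq b(K),\qquad \rk(K)\leq \tn(K)+1\leq b(K).
\end{equation}

A Seifert matrix contains much more than the Alexander module. For example it gives the Levine--Tristram signatures and the linking forms of the cyclic branched covers. All of this information is carried by the S--equivalence class of the matrix, or equivalently, by work of Kearton \cite{Ke75} and Trotter \cite{Tr73}, by the Blanchfield form $Bl(K)$. The best lower bound on the bridge number that it can yield is the \emph{algebraic bridge number}
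\[ b_a(K):=\min\{\,b(J)\mid J\text{ is a knot with }Bl(J)\cong Bl(K)\,\}.\]
To compute it one has to know which Blanchfield forms occur for knots with a given number of bridges.

Without a condition on the bridge number, the realization problem was solved by Seifert \cite{Se34} for matrices and by Kearton \cite{Ke75} for forms. For two bridges even the polynomial is strongly restricted, since 2--bridge knots are alternating \cite{Mu58}. The closest earlier result is due to Fujii \cite{Fu96}, who realized every Alexander polynomial by a 3--bridge knot. His knots have unknotting number one, so their signatures are at most $2$ in absolute value and their Blanchfield forms are very special. To our knowledge the problem for forms, or even for modules, has been open for every $b\geq 3$, and no upper bound on $b_a(K)$ in terms of $m(K)$ was known. We prove the following theorem.

\begin{theorem}\label{mainthm}
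For every knot $K$ we have
\[ m(K)+1\,\leq\, b_a(K)\,\leq\,\max\{m(K)+1,\,3\}.\]
\end{theorem}

In Section \ref{section:main} we formulate this as a realization theorem for abstract forms.

If $m(K)=0$, then $b_a(K)=1$. If $m(K)=1$, then $b_a(K)=3$ unless $K$ is S--equivalent to one of the finitely many 2--bridge knots with the same determinant. For instance the torus knot $T_{p,q}$ has bridge number $\min\{p,q\}$ \cite{Sc54} and cyclic Alexander module, so its entire Blanchfield form is that of a knot with at most three bridges. The number $3$ cannot be lowered, because the Alexander polynomial of $T_{3,4}$ has gaps, which is impossible for an alternating knot \cite{Mu58}. In all remaining cases we obtain several descriptions of the Nakanishi index.

\begin{proposition}
If $m(K)\geq 2$, then the numbers below coincide. In each case $J$ ranges over the knots S--equivalent to $K$.
\begin{itemize}
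\item[(1)] The minimum of $b(J)-1$.
\item[(2)] The minimum of $\tn(J)$.
\item[(3)] The minimum of $\mr(J)-1$.
\item[(4)] The minimum of $\rk(J)-1$.
\item[(5)] The Nakanishi index $m(K)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:chain} each of (2), (3) and (4) lies between (5) and (1). Theorem \ref{mainthm} says that $(1)=(5)$.
\end{proof}

For $m(K)=1$ the minimum in (2) is $1$ or $2$, and we do not determine which. Cappell and Shaneson asked whether $b(K)=\mr(K)$ always holds \cite[Problem~1.11]{Ki97}. The next corollary shows that no lower bound on $b(K)$ computed from a Seifert form can detect a counterexample.

\begin{corollary}
Every knot $K$ satisfies $b_a(K)\leq \mr(K)$.
\end{corollary}

\begin{proof}
If $\mr(K)\geq 3$, combine Theorem \ref{mainthm} with \eqref{eq:chain}. If $\mr(K)\leq 2$, then $b(K)=\mr(K)$ by Boileau and Zimmermann \cite{BZ89}.
\end{proof}

In Section \ref{section:bf} we describe Blanchfield forms by Lagrangians in a module of rank $2n$. In Section \ref{section:bridge} we show that certain triangular matrices are induced by Dehn twists of a sphere with $2n+2$ holes. Section \ref{section:main} reduces the theorem to an algebraic lemma, a substitute for the Euclidean algorithm for hermitian matrices over $\Z[t^{\pm1}]$, and Section \ref{section:lemma} proves that lemma.

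\begin{convention}
Knots are oriented and vectors are columns. We write $\eps_1,\dots,\eps_n$ for the standard basis vectors of length $n$ and $E_{ij}$ for the matrix units.
\end{convention}

%===========================================
\section{The Blanchfield form}\label{section:bf}

\subsection{Modules over $\Z[t^{\pm1}]$}

Let $\La=\Z[t^{\pm1}]$, with the involution $\ol{t}=t^{-1}$. The conjugate transpose of a matrix $B$ is denoted by $B^*$. We put
\[ x:=(1-t)(1-t^{-1}),\qquad R:=\Z[x].\]
Then $R$ is the fixed ring of the involution and $\La=R\oplus Rt$. In particular $I\La\cap R=I$ for every ideal $I$ of $R$.

We need two results from commutative algebra. The first is contained in \cite{Sw78}. The second is a special case of the theorem of Eisenbud and Evans on basic elements \cite[Theorem~A]{EE73}.

\begin{theorem}\label{thm:free}
Finitely generated projective $\La$--modules are free.
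\end{theorem}

\begin{theorem}\label{thm:ee}
Let $P$ be an $n\times n$--matrix over $\La$. Suppose that for every prime ideal $\fp$ the rank of $P$ over the residue field at $\fp$ exceeds the Krull dimension of $\La/\fp$. Then $P\La^n$ contains a vector whose entries generate $\La$.
\end{theorem}

\subsection{The definition of the Blanchfield form}

Let $\wti X$ be the infinite cyclic cover of the exterior of $K$. The Alexander module $H_1(\wti X)$ is annihilated by the Alexander polynomial $\Delta$, normalized to lie in $R$. Given 1--cycles $c$ and $d$, choose a 2--chain $C$ with $\partial C=\Delta c$ and put everything in general position. Then
\begin{equation}\label{eq:bl}
Bl(K)([c],[d])=\frac1\Delta\sum_{k\in\Z}(C\cdot t^kd)\,t^{-k}\in\Q(t)/\La,
\end{equation}
see \cite{Bl57} and \cite[Section~3.1]{BF14}. This pairing is an example of the following notion.

\begin{definition}
An \emph{abstract Blanchfield form} is a pair $(H,\lambda)$. Here $H$ is a $\La$--module with a square presentation matrix whose determinant equals $\pm1$ at $t=1$, and $\lambda\colon H\times H\to\Q(t)/\La$ is a non-singular hermitian form, linear in the second variable.
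\end{definition}

\subsection{Admissible Lagrangians}

The description of linking forms by Lagrangians is classical; see \cite{BJP08} for the case of Heegaard splittings. We use the following version.

\begin{definition}\label{def:adm}
A submodule $L\subset\La^n\oplus\La^n$ is an \emph{admissible Lagrangian of size $n$} if it is spanned by the columns of $\binom QP$, where $P$ and $Q$ are $n\times n$--matrices over $\La$ such that
\begin{enumerate}
\item $P^*Q=Q^*P$,
\item $YQ+ZP=I$ for some matrices $Y,Z$ over $\La$,
\item $\det P(1)=\pm1$.
\end{enumerate}
\end{definition}

The simplest example is $L_0:=0\oplus\La^n$. In general $L$ determines $\binom QP$ up to right multiplication by $\GL_n(\La)$. Thus the matrix $N:=QP^{-1}$ depends only on $L$, and it is hermitian by (1). We denote by $\lambda(L)$ the form
\[ \La^n/P\La^n\times\La^n/P\La^n\to\Q(t)/\La,\qquad (u,w)\mapsto u^*Nw.\]

\begin{lemma}\label{lem:exist}
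Let $(H,\lambda)$ be an abstract Blanchfield form such that $H$ can be generated by $n$ elements. Then $\lambda\cong\lambda(L)$ for an admissible Lagrangian $L$ of size $n$.
\end{lemma}

\begin{proof}
Choose an epimorphism $\pi\colon\La^n\to H$. Since $H$ has a free resolution of length one, the kernel is projective by Schanuel's lemma. By Theorem \ref{thm:free} it equals $P\La^n$ for a square matrix $P$. As $H/(t-1)H=0$, condition (3) holds.

Choose a matrix $N$ over $\Q(t)$ representing the values $\lambda(\pi\eps_i,\pi\eps_j)$. We can take $N$ to be hermitian. Indeed, only the diagonal needs attention, and $N_{ii}-\ol{N_{ii}}$ is an antisymmetric element of $\La$, hence of the form $s-\ol s$ with $s\in\La$. The matrix $Q:=NP$ has entries in $\La$ because $\pi P=0$, and it satisfies (1).

Each row of $P^{-1}$ defines a homomorphism $H\to\Q(t)/\La$. Since $\lambda$ is non-singular, this row is congruent modulo $\La$ to $u^*N$ for some $u\in\La^n$. Thus $P^{-1}=YN+Z$ with $Y$ and $Z$ over $\La$, which is (2).
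\end{proof}

\begin{lemma}\label{lem:norm}
For an admissible Lagrangian we can choose $P$ with $\det P\in 1+xR$.
\end{lemma}

\begin{proof}
By (2) the maximal minors of $\binom QP=\binom NI P$ generate $\La$. So the minors of $N$ of all sizes, including the empty minor $1$, generate the fractional ideal $(\det P)^{-1}\La$. This ideal is invariant under the involution, since $N$ is hermitian. Hence $\ol{\det P}=\pm t^k\det P$. Evaluating at $t=1$ shows that the sign is $+$. The integer $\det P(-1)$ is odd, so evaluating at $t=-1$ shows that $k$ is even. Now multiply a column of $\binom QP$ by $\pm t^{k/2}$.
\end{proof}

From now on $P$ is always chosen in this way, and we write
\[ \Delta:=\det P,\qquad A:=\Delta N=Q\adj(P).\]
Both depend only on $L$. The matrix $A$ is hermitian, so its diagonal entries lie in $R$. Expanding along the first row gives
\begin{equation}\label{eq:a11}
A_{11}=\det(\text{$P$ with its first row replaced by the first row of $Q$}).
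\end{equation}
At the fourth roots of unity $x$ takes the values $0$, $2$ and $4$. Therefore $\Delta$ does not vanish there.

\subsection{Moves on Lagrangians}

For a hermitian $n\times n$--matrix $S$ over $\La$ and for $W\in\GL_n(\La)$ we define
\[ U^+(S)=\begin{pmatrix}I&S\\0&I\end{pmatrix},\quad
U^-(S)=\begin{pmatrix}I&0\\xS&I\end{pmatrix},\quad
D(W)=\begin{pmatrix}W&0\\0&(W^*)^{-1}\end{pmatrix}.\]
These matrices take admissible Lagrangians to admissible Lagrangians. The move $U^+(S)$ replaces $N$ by $N+S$. The move $D(W)$ preserves $\Delta$ and replaces $A$ by $WAW^*$.

Let $G_n$ be the group generated by all $U^\pm(S)$, and let $\widehat G_n$ be generated by $G_n$ and all $D(W)$. We call two admissible Lagrangians \emph{equivalent} if they lie in the same $\widehat G_n$--orbit. Each $D(W)$ normalizes $G_n$ and preserves $L_0$. Consequently
\begin{equation}\label{eq:orbit}
\widehat G_n\cdot L_0=G_n\cdot L_0.
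\end{equation}

%===========================================
\section{The twisted intersection form of a bridge sphere}\label{section:bridge}

Throughout this section $n\geq2$.

\subsection{Curves in the infinite cyclic cover}

Mark points $z_0,\dots,z_{2n+1}$ in cyclic order on the equator of $S^2$. Let $\Sigma$ be the complement of small open disks around them. Define $\phi\colon H_1(\Sigma)\to\Z$ by sending the boundary of the disk around $z_i$ to $(-1)^i$, and let $\wti\Sigma$ be the corresponding infinite cyclic cover. The $\La$--module $M:=H_1(\wti\Sigma)$ carries the skew-hermitian form
\[ \langle v,w\rangle=\sum_{k\in\Z}(v\cdot t^kw)\,t^{-k},\]
which is linear in the second variable.

A simple closed curve in $\Sigma$ on which $\phi$ vanishes lifts to $\wti\Sigma$. Let $\cC\subset M$ be the set of classes of all oriented lifts of such curves. If $v\in\cC$, then one of the two Dehn twists along the underlying curve has a lift which acts on $M$ by
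\[ \tau_v(y)=y+\langle v,y\rangle v.\]
Let $\Gamma$ be the group generated by the $\tau_v$ with $v\in\cC$. Every element of $\Gamma$ is induced by a lift of a diffeomorphism of $\Sigma$ which is the identity near the boundary. In particular $\Gamma$ preserves $\cC$.

By a \emph{chord} we mean an embedded arc in $S^2$ which joins two marked points with indices of opposite parity and contains no other marked point. The map $\phi$ vanishes on the oriented boundary of a disk neighborhood of a chord. The class of any lift of this boundary is called a \emph{class of the chord}.

\begin{lemma}\label{lem:chords}
Let $v$ and $w$ be classes of two chords.
\begin{enumerate}
\item If the chords are equal or disjoint, then $\langle v,w\rangle=0$.
\item If they meet in exactly one point, which is an endpoint of both, then $\langle v,w\rangle=\pm t^k(1-t)$ for some $k$.
\item If they are disjoint, then $v+t^kw\in\cC$ for every $k\in\Z$.
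\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2) the two curves meet in two points of opposite sign. Suitable arcs of the curves between these points form a loop that encircles only the common endpoint. Since $\phi$ is $\pm1$ on this loop, the two contributions to $\langle v,w\rangle$ differ by a factor $-t^{\pm1}$.

For (3), let $D$ and $D'$ be disjoint disk neighborhoods of the chords. Join them by an embedded arc $\gamma\subset\Sigma$ with interior outside $D\cup D'$. If the lift of $\gamma$ starting on $v$ ends on $t^kw$, then the band sum of $\partial D$ and $\partial D'$ along $\gamma$ has a lift in the class $v+t^kw$. There are at least six marked points. So we can choose a disk which contains $D'$ and exactly one further marked point, which is disjoint from $D$, and whose boundary $\delta$ crosses $\gamma$ once. Then $\phi(\delta)=\pm1$. Twisting $\gamma$ along $\delta$ repeatedly, in either direction, gives all values of $k$.
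\end{proof}

\subsection{Realizing hermitian matrices}

Lifted mapping classes were used to produce unipotent matrices by Looijenga \cite{Lo97} and Venkataramana \cite{Ve14}, in the setting of finite covers. We need all the unipotent matrices of a given shape.

\begin{proposition}\label{prop:realize}
Let $v_1,\dots,v_n$ be classes of $n$ pairwise disjoint chords. For every hermitian $n\times n$--matrix $S$ over $\La$, the group $\Gamma$ contains the map
\[ \theta_S(y)=y+\sum_{i,j}v_i\,S_{ij}\,\langle v_j,y\rangle.\]
\end{proposition}

\begin{proof}
Since $\langle v_i,v_j\rangle=0$, we have $\theta_{S+S'}=\theta_S\theta_{S'}$. So the matrices $S$ with $\theta_S\in\Gamma$ form an additive group $\mathcal S$. If $u\in\La^n$ and $v=\sum u_iv_i$ lies in $\cC$, then $\tau_v=\theta_{uu^*}$, so $uu^*\in\mathcal S$. By Lemma \ref{lem:chords} this applies to $u=\eps_i$ and to $u=\eps_i+t^k\eps_j$ with $i\neq j$. Hence $\mathcal S$ contains $E_{ii}$ and $t^kE_{ji}+t^{-k}E_{ij}$. It remains to obtain the non-constant diagonal entries.

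Fix $i\neq j$. The $n$ chords leave one even and one odd marked point unused. Join an endpoint of the $i$--th chord to one of these by a new chord, otherwise disjoint from the given ones, and let $w$ be a class of it. By Lemma \ref{lem:chords} the group $\Gamma$ contains $\sigma_k:=\tau_{w+t^kv_j}\tau_w^{-1}\tau_{v_j}^{-1}$, and
\[ \sigma_k(y)=y+t^k\langle w,y\rangle v_j+t^{-k}\langle v_j,y\rangle w.\]
For $s\in\La$ we get
\[ \sigma_k^{\pm1}(v_i+sv_j)=v_i+\big(s\pm t^k\langle w,v_i\rangle\big)v_j,\]
where $\langle w,v_i\rangle$ is a unit times $1-t$. As $\Gamma$ preserves $\cC$, it follows that $v_i+sv_j\in\cC$ for all $s\in(1-t)\La$. Take $s=1-t^k$ and subtract from $uu^*$ the matrices already found. This shows that $(2-t^k-t^{-k})E_{jj}\in\mathcal S$. Together these matrices generate the group of all hermitian matrices.
\end{proof}

\subsection{Knots in bridge position}

Write $S^3=B_-\cup_{S^2}B_+$. Push the equatorial arcs $[z_{2i},z_{2i+1}]$ into $B_-$ and the remaining equatorial arcs into $B_+$. We obtain two trivial $(n+1)$--string tangles whose union is the unknot. Let $X_\pm$ be their exteriors. The map $\phi$ extends over both, and we denote the covers by $\wti X_\pm$.

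For $i=1,\dots,n$ let $\alpha_i$ be a class of the chord $[z_{2i},z_{2i+1}]$ and let $\beta_i$ be a class of the chord $[z_{2i-1},z_{2i}]$. The space $X_-$ deformation retracts onto the union of $\Sigma$ with $n$ disks, attached along the curves underlying the $\alpha_i$. Thus $M\to H_1(\wti X_-)$ is onto, and its kernel $M_-$ is generated by the $\alpha_i$. Likewise $M\to H_1(\wti X_+)$ is onto, and its kernel $M_+$ is generated by the $\beta_i$.

Let $h$ be a diffeomorphism of $\Sigma$ which is the identity near the boundary. Gluing $X_+$ to $X_-$ by $h$ gives the exterior of a knot $K_h\subset S^3$ with $b(K_h)\leq n+1$. We orient it so that $\phi$ is the linking number with $K_h$. By the Mayer--Vietoris sequence its Alexander module is
\begin{equation}\label{eq:mv}
M/(M_-+h_*M_+),
\end{equation}
where $h_*$ is induced by a lift of $h$.

The next proposition computes the Blanchfield form for the gluing maps we need. A formula of a similar kind for closed braids was given by Yanagida \cite{Ya26}.

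\begin{proposition}\label{prop:knot}
There is a sign $\eta=\pm1$ with the following property. For every $L\in G_n\cdot L_0$ there is a knot $J$ with $b(J)\leq n+1$ and $Bl(J)\cong\eta\,\lambda(L)$.
\end{proposition}

\begin{proof}
For the unknot, \eqref{eq:mv} gives $M=M_-+M_+$. The form vanishes on $M_-$ and on $M_+$. By Lemma \ref{lem:chords} the matrix $(\langle\alpha_i,\beta_j\rangle)$ is $1-t$ times a triangular matrix with units on the diagonal. Hence the $\alpha_i$ and $\beta_i$ form a basis of $M$. Moreover $M_+$ has a basis $\beta_1',\dots,\beta_n'$ with
\[ \langle\alpha_i,\beta_j'\rangle=(1-t)\delta_{ij},\qquad \langle\beta_j',\alpha_i\rangle=-(1-t^{-1})\delta_{ij}.\]
We abbreviate $\alpha q=\sum q_i\alpha_i$ and $\beta'p=\sum p_i\beta'_i$, and we define
\[ \iota\colon\La^n\oplus\La^n\to M,\qquad \iota(q,p)=(1-t)\,\alpha q+\beta'p.\]

Apply Proposition \ref{prop:realize} to the $\alpha_i$ and to the $\beta_i$. The set of maps $\theta_S$ does not change when we replace the $\beta_i$ by another basis of $M_+$. So for every hermitian $S$ the group $\Gamma$ contains the maps $\theta_S^\alpha$ and $\theta_S^{\beta'}$ formed with the bases $\alpha$ and $\beta'$. They satisfy
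\[ \theta_S^\alpha\,\iota(q,p)=\iota(q+Sp,\,p),\qquad \theta_S^{\beta'}\iota(q,p)=\iota(q,\,p-xSq).\]
In other words they realize $U^+(S)$ and $U^-(-S)$. Since $M_+=\iota(L_0)$, we find a diffeomorphism $h$ with $h_*M_+=\iota(L)$. Put $J=K_h$. By \eqref{eq:mv}, the map $u\mapsto\beta'u$ identifies $\La^n/P\La^n$ with the Alexander module of $J$.

Let $u,w\in\La^n$. The vector $(Au,\Delta u)$ equals $\binom QP\adj(P)u$, so it lies in $L$. Thus $\Delta\beta'u=l_-+l_+$ with
\[ l_-=-(1-t)\,\alpha Au\in M_-,\qquad l_+=\iota(Au,\Delta u)\in h_*M_+.\]
Cycles representing $l_\pm$ bound 2--chains $C_\pm$ in $\wti X_\pm$, which we take to be products near $\wti\Sigma$. We use $C_-+C_+$ in \eqref{eq:bl} and push the cycle $\beta'w$ slightly into $\wti X_-$. Its translates then meet only $C_-$, and they do so in the product region. Hence, with a sign $\eta$ depending only on orientation conventions,
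\[ Bl(J)(\beta'u,\beta'w)=-\frac{\eta}{\Delta}\langle l_-,\beta'w\rangle=\eta\,x\,u^*Nw=\eta\,\big((1-t)u\big)^*N\big((1-t)w\big).\]
Multiplication by $1-t$ is an automorphism of $\La^n/P\La^n$, because $\Delta\equiv1$ modulo $1-t$. Therefore $Bl(J)\cong\eta\,\lambda(L)$.
\end{proof}

%===========================================
\section{The main theorem}\label{section:main}

\subsection{Statement of the main theorem}

Theorem \ref{mainthm} follows from \eqref{eq:chain} and the next result, applied to $Bl(K)$ with $n=\max\{m(K),2\}$.

\begin{theorem}\label{mainthm2}
Let $n\geq2$. An abstract Blanchfield form $(H,\lambda)$ is isometric to the Blanchfield form of a knot of bridge number at most $n+1$ if and only if $H$ can be generated by $n$ elements.
\end{theorem}

\subsection{The main technical lemma}

What is still missing is purely algebraic.

\begin{lemma}\label{lem:main}
For $n\geq2$, every admissible Lagrangian of size $n$ is equivalent to $L_0$.
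\end{lemma}

By \eqref{eq:orbit}, the lemma says that the fraction $QP^{-1}$ can be reduced to zero by finitely many steps $Q\mapsto Q+SP$ and $P\mapsto P+xSQ$ with $S$ hermitian.

\subsection{Proof of Theorem \ref{mainthm2} assuming Lemma \ref{lem:main}}

The condition is necessary by \eqref{eq:chain}. Suppose that $H$ can be generated by $n$ elements, and let $\eta$ be the sign from Proposition \ref{prop:knot}. Lemma \ref{lem:exist} gives an admissible Lagrangian $L$ of size $n$ with $\lambda(L)\cong\eta\lambda$. By Lemma \ref{lem:main} and \eqref{eq:orbit} we have $L\in G_n\cdot L_0$. Proposition \ref{prop:knot} now provides a knot $J$ with $b(J)\leq n+1$ and $Bl(J)\cong\lambda$.\qed

%===========================================
\section{Proof of Lemma \ref{lem:main}}\label{section:lemma}

We first put $L$ in general position, which is enough to reduce the size to two. In size two we enlarge our supply of moves, using a theorem on $\Sp_4(\Z[x])$. We then use Dirichlet's theorem to control the ideal $(\Delta,A_{11})$. A change of generators of this ideal makes $\Delta$ linear in $x$, and from there we finish by a direct calculation.

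\subsection{General position}

\begin{lemma}\label{lem:generic}
Let $n\geq2$. Every admissible Lagrangian of size $n$ is equivalent to one with the following properties:
\begin{enumerate}
\item as a Laurent polynomial in $t$, $\Delta$ has no multiple complex root,
\item the entries of $P$ generate $\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{We arrange that $P(t_0)$ has rank at least $n-1$ for all $t_0\in\C\setminus\{0\}$.}

Fix $t_0$ and consider the set of complex matrices $X$ for which $P(t_0)+XQ(t_0)$ vanishes on some 2--plane in $\C^n$. By Definition \ref{def:adm}(2), $Q(t_0)$ is injective on any such plane. So each plane imposes $2n$ independent affine conditions on $X$. The planes form a variety of dimension $2n-4$, hence our set has dimension at most $n^2-4$.

We use the moves $U^-(S_B)$, where $S_B=tB+t^{-1}B^T$. If $t_0^4\neq1$, then $B\mapsto x(t_0)S_B(t_0)$ is a linear automorphism of the space of complex matrices. Thus the pairs $(t_0,B)$ with $t_0^4\neq1$ for which $P+xS_BQ$ has rank at most $n-2$ at $t_0$ form an algebraic set of dimension at most $n^2-3$. Integer matrices are Zariski dense, so some integer matrix $B$ occurs in no such pair. Apply $U^-(S_B)$. At the fourth roots of unity the new matrix $P$ is automatically invertible.

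\smallskip
\textbf{Step 2.} \emph{We arrange that $\Delta$ and $a:=A_{11}$ are coprime in $\Q[x]$.}

At each root $t_0$ of $\Delta$ we have $\adj P(t_0)=vl$, where the column $v$ spans the kernel of $P(t_0)$ and the row $l$ spans its left kernel. There are finitely many roots. So after a move $D(W)$ with $W\in\GL_n(\Z)$ we may assume that the first entry of each $l$ is non-zero. Since $Q(t_0)v\neq0$, the matrix $A(t_0)=Q(t_0)vl$ has rank one and its first column is non-zero. The same holds at the root $t_0^{-1}$, and $A(t_0^{-1})=A(t_0)^T$. Hence the first row of $A(t_0)$ is also non-zero. For a matrix of rank one this forces $a(t_0)\neq0$.

\smallskip
\textbf{Step 3.} \emph{We arrange (1) and (2).}

If $\Delta=1$ there is nothing to do. Otherwise $a\neq0$, and the ideal $(\Delta,a)$ of $R$ contains an integer $\nu>0$. As $\Delta$ is non-zero modulo every prime number, the set $\mathcal Y$ of maximal ideals of $R$ containing $(\Delta,a)$ is finite.

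Call $\fm\in\mathcal Y$ \emph{bad} if $P\equiv0$ modulo some maximal ideal $\fp$ of $\La$ above $\fm$. In that case $Q$ is invertible modulo $\fp$, and $P^*Q=Q^*P$ gives $P^*\equiv0$ modulo $\fp$. Hence $P\equiv0$ modulo $\ol\fp$ as well, that is, modulo every maximal ideal above $\fm$.

Choose $r_0\in R$ congruent to $1$ modulo each bad ideal and to $0$ modulo each other member of $\mathcal Y$. For $k\in\Z$ put $r=r_0+k\nu$ and apply $U^-(rE_{11})$. This changes only the first row of $P$. By \eqref{eq:a11} the new matrix $P'$ has determinant $\Delta'=\Delta+xra$.

Suppose that $P'\equiv0$ modulo a maximal ideal $\fp$. Then $\Delta'\in\fp$, and $a\in\fp$ by \eqref{eq:a11} since $n\geq2$. So $\fm=\fp\cap R$ lies in $\mathcal Y$. If $\fm$ is not bad, then $P'\equiv P\not\equiv0$. If $\fm$ is bad, then $P'\equiv xE_{11}Q$. This is non-zero because $Q$ is invertible modulo $\fp$ and $x\notin\fp$. In both cases we have a contradiction, so (2) holds for every $k$.

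Finally, $\Delta'=f+kg$ with $f=\Delta+xr_0a$ and $g=\nu xa$. These polynomials in $x$ are coprime and $f/g$ is not constant. So $\Delta'$ has simple roots in $x$ unless $-k$ is one of the finitely many critical values of $f/g$. The map $t\mapsto x$ is unramified away from $t=\pm1$, where $\Delta'$ does not vanish. This gives (1).
\end{proof}

\subsection{Reduction to size two}

\begin{lemma}\label{lem:reduce}
Let $n\geq3$. If Lemma \ref{lem:main} holds in size $n-1$, then it holds in size $n$.
\end{lemma}

\begin{proof}
Let $L$ be as in Lemma \ref{lem:generic}. Since $\Delta(1)=1$, no prime number divides $\Delta$, so $\Delta$ is square-free in $\La$. The rank of $P$ is therefore $n\geq3$ at the zero ideal, at least $n-1\geq2$ at each prime of height one, and at least $1$ at each maximal ideal. By Theorem \ref{thm:ee}, $L$ contains a vector $(q,p)$ such that the entries of $p$ generate $\La$. By Theorem \ref{thm:free}, $p$ is part of a basis of $\La^n$. After a move $D(W)$ we may assume that $p=\eps_n$.

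Any two vectors $(q,p)$ and $(q',p')$ of $L$ satisfy $p^*q'=q^*p'$. Taking both to be our vector shows that $q_n\in R$. So there is a hermitian matrix $S$ with $S\eps_n=-q$. After applying $U^+(S)$ we have $(0,\eps_n)\in L$, and then $q_n'=0$ for all $(q',p')\in L$. Thus $L=L'\oplus\La\cdot(0,\eps_n)$ with $L'\subset\La^{n-1}\oplus\La^{n-1}$. The module $L'$ is free by Theorem \ref{thm:free}. With respect to this splitting $P$ and $Q$ are block diagonal, so $L'$ is admissible. Moves on $L'$ extend to moves on $L$ which fix $(0,\eps_n)$, and the lemma follows.
\end{proof}

For the remainder of the paper $n=2$.

\subsection{Symplectic moves}

Let $e_1,e_2,f_1,f_2$ be the standard basis of $R^2\oplus R^2$. Let $\omega$ be the standard symplectic form, with $\omega(e_i,f_j)=\delta_{ij}$. For $r\in R$ and vectors $v,w$ with $\omega(v,w)=0$ we define elements of $\Sp_4(R)$ by
\[ T_v(r)y=y+r\,\omega(v,y)v,\qquad T_{v,w}(r)y=y+r\,\omega(v,y)w+r\,\omega(w,y)v.\]
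They satisfy
\begin{equation}\label{eq:transv}
T_{v+w}(r)=T_v(r)\,T_w(r)\,T_{v,w}(r),
\end{equation}
and the three factors commute. The elementary symplectic matrices are the $T_v(r)$ and $T_{v,w}(r)$ with $v,w$ in the standard basis. We use the following theorem of Grunewald, Mennicke and Vaserstein \cite{GMV91}; see also \cite[Corollary~1.2]{Sta20}.

\begin{theorem}\label{thm:gmv}
The group $\Sp_4(\Z[x])$ is generated by elementary symplectic matrices.
\end{theorem}

Call an element of $\Sp_4(R)$ \emph{upper} if it preserves $Re_1+Re_2$. Such an element has the form $D(W)U^+(S)$, so it lies in $\widehat G_2$. The proof of the next lemma is a commutator calculation of a kind familiar from the study of relative elementary groups, compare \cite{Ste13}.

\begin{lemma}\label{lem:sp}
Let $g\in\Sp_4(R)$, and suppose that its value $g_0\in\Sp_4(\Z)$ at $x=0$ is upper. Then $g\in\widehat G_2$.
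\end{lemma}

\begin{proof}
By Theorem \ref{thm:gmv} and \eqref{eq:transv}, $g$ is a product of matrices $T_v(r)$ with $v\in\Z^4$ and $r\in R$. Split each $r$ into its constant term and a multiple of $x$, and move the constant factors to the left. Conjugation by $h\in\Sp_4(\Z)$ turns $T_v(r)$ into $T_{hv}(r)$. So $g$ is the product of $g_0$ and of matrices $T_v(r)$ with $v\in\Z^4$ and $r\in xR$. It suffices to show that these lie in $\widehat G_2$.

After conjugating by some $D(W)$ with $W\in\GL_2(\Z)$, we may assume that $v=w+ke_2$ with $w=ie_1+jf_1$. The matrices $T_{f_2}(r)$, $T_{f_2}(ijr^2)$ and $T_{f_2,f_1}(jr)$ have the form $U^-(S)$, and $T_{f_2,e_1}(ir)$ is upper. A direct calculation gives
\[ T_{f_2,e_1}(ir)\,T_{f_2,f_1}(jr)=T_{f_2}(ijr^2)\,T_{f_2,w}(r),\]
so $T_{f_2,w}(r)\in\widehat G_2$. The matrix $T_{e_2,w}(1)$ is upper and sends $f_2$ to $f_2+w$. Conjugating $T_{f_2}(r)$ by it shows that $T_{f_2+w}(r)\in\widehat G_2$. By \eqref{eq:transv} we conclude that $T_w(r)\in\widehat G_2$. Finally
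\[ T_v(r)=T_w(r)\,T_{e_2}(k^2r)\,T_{e_2,w}(kr),\]
and the last two factors are upper.
\end{proof}

\begin{lemma}\label{lem:sl2}
Let $L$ be an admissible Lagrangian of size two. Suppose that $g\in\SL_2(R)$ satisfies
\[ g\binom{A_{11}}{\Delta}=\binom{a'}{\Delta'}\qquad\text{with }\Delta'\in1+xR.\]
Then $L$ is equivalent to an admissible Lagrangian with determinant $\Delta'$ whose matrix $A'$ has $A'_{11}=a'$ and $A'_{12}=A_{12}$.
\end{lemma}

\begin{proof}
For $k\in\Z$, the matrix
\[ I+k\binom{A_{11}}{\Delta}\begin{pmatrix}\Delta&-A_{11}\end{pmatrix}\]
has determinant one and fixes $\binom{A_{11}}{\Delta}$. Multiplying $g$ on the right by it adds $k\Delta\Delta'$ to the lower left entry of $g$. So we may assume that this entry lies in $xR$.

Let $g$ act on the coordinates $(q_1,p_1)$ of $\La^2\oplus\La^2$, fixing $q_2$ and $p_2$. By Lemma \ref{lem:sp} this is an element of $\widehat G_2$. It acts on the pair formed by the first rows of $Q$ and $P$, and it leaves the second rows unchanged. By \eqref{eq:a11} the pair $(A_{11},\Delta)$ is transformed by $g$. The entry $A_{12}=P_{11}Q_{12}-P_{12}Q_{11}$ is the determinant of the two first rows, so it is preserved.
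\end{proof}

\begin{corollary}\label{cor:end}
If $(\Delta,A_{11})=R$ or $(\Delta,A_{22})=R$, then $L$ is equivalent to $L_0$.
\end{corollary}

\begin{proof}
A move $D(W)$ interchanges the two indices, so we may assume that $(\Delta,A_{11})=R$. Some $g\in\SL_2(R)$ sends $\binom{A_{11}}{\Delta}$ to $\binom01$. By Lemma \ref{lem:sl2} we can arrange that $\Delta=1$. Then $P$ is invertible, $N$ has entries in $\La$, and $U^+(-N)$ takes $L$ to $L_0$.
\end{proof}

\subsection{Choosing primes of degree one}

As in the work of Bass, Milnor and Serre \cite{BMS67}, we now appeal to Dirichlet's theorem for ray classes \cite[Theorem~VII.13.2]{Ne99}. Primes of degree one have density one, so it can be stated as follows.

\begin{theorem}\label{thm:dirichlet}
Let $\fb$ and $\fc$ be coprime non-zero ideals in a ring of $S$--integers of a number field $F$. Then there are infinitely many prime ideals of degree one of the form $\xi\fc$, where $\xi\in F$ satisfies $v_\fp(\xi-1)\geq v_\fp(\fb)$ for all $\fp\mid\fb$.
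\end{theorem}

For such an element $\xi$ we have
\begin{equation}\label{eq:ray}
(\xi-1)\fc\subset\fb.
\end{equation}
At primes dividing $\fb$ this holds by assumption, and at the other primes it holds because $\xi\fc$ and $\fc$ are integral.

\begin{lemma}\label{lem:primes}
Every admissible Lagrangian of size two is equivalent to one with the following property. There are integers $\ell\geq1$, $\mu\geq1$ and $j$, with $\mu j(j+1)$ coprime to $\ell$, such that the element $c:=1+j-jt$ satisfies
\begin{enumerate}
\item $(A_{11},\Delta)=(\ell,c\ol c)$ as ideals of $R$,
\item $A_{12}\equiv\mu c$ modulo $(\ell,c\ol c)\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is as in Lemma \ref{lem:generic} and that $\Delta\neq1$. Put $\cO=\La/\Delta\La$. We have $\det A=\Delta\det Q$, and Definition \ref{def:adm}(2) gives $\adj P=YA+\Delta Z$. Hence
\begin{equation}\label{eq:rankone}
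\text{$\det A=0$ in $\cO$, and the entries of $A$ generate $\cO$.}
\end{equation}
Since $\Delta$ is primitive and has simple roots, $\cO$ embeds in $\cO\otimes\Q=\prod F_i$, a finite product of number fields. Let $\cO_i\subset F_i$ be generated by the ring of integers and the images of $t^{\pm1}$. This is a ring of $S$--integers, and $\cO'=\prod\cO_i$ is a finite $\cO$--module. Choose an integer $d>0$, divisible by the value of $\Delta$ at $t=-1$, such that $d\cO'\subset\cO$.

\smallskip
\textbf{Step 1.} \emph{After a move $D(W)$, the ideal $\fa:=(\Delta,A_{11},A_{12})\La$ satisfies $\La/\fa\cong\Z/\ell$ with $\ell$ coprime to $d$.}

Let $w_1,w_2\in\cO^2$ be the rows of $A$. The move $D(W)$ with $W=I+sE_{12}$ replaces the first row by $(w_1+sw_2)W^*$. So we need $s\in\cO$ such that the entries of $w_1+sw_2$ generate an ideal with quotient $\Z/\ell$.

Only finitely many maximal ideals of $\cO$ contain $d$. By \eqref{eq:rankone} and the Chinese remainder theorem, there is $s_0\in\cO$ such that $w:=w_1+s_0w_2$ is non-zero modulo each of them. Adding an integer multiple of $d$ to $s_0$, we can also make $w$ non-zero in each $F_i^2$.

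By \eqref{eq:rankone} we have $w_2=\vartheta_iw$ in $F_i^2$ for some $\vartheta_i\in F_i$. The ideal $\fc_i\subset\cO_i$ generated by the entries of $w$ is coprime to $d$, and $\fc_i+\vartheta_i\fc_i=\cO_i$. If $\vartheta_i=0$, then $\fc_i=\cO_i$ and we put $s_i=0$. Otherwise we apply Theorem \ref{thm:dirichlet} to $\fc_i$ and $\fb_i=d\vartheta_i\fc_i$. We obtain primes $\fp_i=\xi_i\fc_i$ of degree one, and we choose them so that their residue characteristics are distinct and do not divide $d$. Let $\ell$ be the product of these characteristics. By \eqref{eq:ray} we can write $\xi_i=1+s_i\vartheta_i$ with $s_i\in d\cO_i$.

The element $s'=(s_i)$ lies in $d\cO'\subset\cO$. In $\cO_i$, the entries of $w+s'w_2$ generate $\fp_i$ if $\vartheta_i\neq0$, and the unit ideal otherwise. As $(s')^2\in d\cO$, the vector $w+s'w_2$ is non-zero modulo each maximal ideal of $\cO$ containing $d$. So $d$ is invertible in the quotient of $\cO$ by the entries of this vector. Since $\cO[1/d]=\cO'[1/d]$, that quotient is $\prod\cO_i/\fp_i\cong\Z/\ell$. Thus $s=s_0+s'$ works.

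\smallskip
\textbf{Step 2.} \emph{Properties (1) and (2) hold.}

Let $\rho\in\Z/\ell$ be the image of $t$ in $\La/\fa$. It is a unit and a root of $\Delta$. The values of $\Delta$ at $t=\pm1$ are coprime to $\ell$, so $\rho-1$ and $\rho+1$ are units. Choose $j$ with $j(\rho-1)\equiv1$ modulo $\ell$. Then $j$ and $j+1\equiv j\rho$ are coprime to $\ell$, and $c\equiv-j(t-\rho)$. Hence $\fa=(\ell,c)\La$. As $\rho-\rho^{-1}$ is a unit we have $\fa+\ol\fa=\La$, and therefore
\[ \fa\cap\ol\fa=\fa\,\ol\fa=(\ell,c\ol c)\La.\]
In particular $\Delta\in\fa\,\ol\fa$. By \eqref{eq:rankone}, the image of $\fa\,\ol\fa$ in $\cO$ is
\[ (A_{11},A_{12})(A_{11},A_{21})=A_{11}\cdot(A_{11},A_{12},A_{21},A_{22})=A_{11}\cO.\]
So $\fa\,\ol\fa=(A_{11},\Delta)\La$, and intersecting with $R$ gives (1).

Each of $A_{12}$ and $c$ generates $\fa$ modulo $\fa\,\ol\fa$. So in
\[ \La/\fa\,\ol\fa=\La/\fa\times\La/\ol\fa\cong\Z/\ell\times\Z/\ell\]
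each has first coordinate zero and second coordinate a unit. This gives (2).
\end{proof}

\subsection{Conclusion of the proof}

We need one more observation, familiar from the theory of Euler class groups \cite{BS00}.

\begin{lemma}\label{lem:generators}
Let $u,v\in R^2$ and $v=Bu$ for a matrix $B$ over $R$. If $\det B\equiv1$ modulo $(v_1,v_2)$, then $v=gu$ for some $g\in\SL_2(R)$.
\end{lemma}

\begin{proof}
For $y\in R^2$ the matrix $B+y\begin{pmatrix}u_2&-u_1\end{pmatrix}$ also sends $u$ to $v$. Its determinant is $\det B+v_2y_1-v_1y_2$, which equals $1$ for a suitable $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
By Lemma \ref{lem:reduce} it is enough to treat size two. Let $L$, $\ell$, $\mu$, $j$ and $c$ be as in Lemma \ref{lem:primes}, and put $\fm=(A_{11},\Delta)\subset R$. If $\ell=1$, then Corollary \ref{cor:end} applies, so assume that $\ell>1$. We have
\[ c\ol c=1+j(j+1)x,\]
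and hence $R/\fm\cong\Z/\ell$.

\smallskip
\textbf{(a)} \emph{We make $\Delta$ linear in $x$.} Choose matrices $B$ and $B'$ over $R$ with
\[ \binom{\ell}{c\ol c}=B\binom{A_{11}}{\Delta},\qquad \binom{A_{11}}{\Delta}=B'\binom{\ell}{c\ol c}.\]
The rows of $BB'-I$ are relations between the coprime elements $\ell$ and $c\ol c$ of the factorial ring $R$, so their entries lie in $\fm$. Thus $\det B$ is a unit modulo $\fm$. Choose a positive multiple $k$ of $\mu$ with $k\det B\equiv1$ modulo $\fm$.

Changing $j$ by a multiple of $\ell$ preserves the conclusions of Lemma \ref{lem:primes}, and it changes $B$ by an elementary row operation. Since $k$ is coprime to $\ell$, we may therefore assume that $k$ divides $j$. Put
\[ \kappa:=j(j+1)-k\ell,\qquad \Delta':=1+\kappa x=c\ol c-k\ell x.\]
Then $k$ divides $\kappa$, so $k$, $\mu$ and $x$ are units modulo $\Delta'$. It follows that $(k\ell,\Delta')=(\ell,c\ol c)=\fm$. Moreover
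\[ \binom{k\ell}{\Delta'}=\begin{pmatrix}k&0\\-kx&1\end{pmatrix}B\binom{A_{11}}{\Delta},\]
and the matrix on the right has determinant $k\det B\equiv1$ modulo $\fm$. By Lemmas \ref{lem:generators} and \ref{lem:sl2} we can pass to an equivalent Lagrangian with
\[ \Delta=\Delta',\qquad A_{11}=k\ell,\qquad A_{12}\equiv\mu c\ \text{ modulo }(k\ell,\Delta')\La.\]

\smallskip
\textbf{(b)} \emph{We make $A_{22}$ a unit modulo $\Delta'$.} The move $D(I+\ol sE_{21})$ preserves $\Delta$ and $A_{11}$, and it adds $sA_{11}$ to $A_{12}$. So we can arrange that $A_{12}\equiv\mu c$ modulo $\Delta'\La$. Since $\Delta'$ divides $\det A$, we obtain in $\La/\Delta'\La$ that
\[ k\ell\,A_{22}=A_{12}\ol{A_{12}}=\mu^2c\ol c=k\ell\,\mu^2x.\]
This ring has no $\Z$--torsion, because $\Delta'$ is primitive. Hence $A_{22}\equiv\mu^2x$, which is a unit modulo $\Delta'$. Thus $(\Delta',A_{22})=R$, and $L$ is equivalent to $L_0$ by Corollary \ref{cor:end}.
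\end{proof}

\end{document}
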